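\documentclass{article}

\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{mathtools}
\usepackage{indentfirst}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ini}{\mathrm{in}}

\title{A Short Proof of Linear Stability, Inviscid Damping, and Scattering for Monotone Shear Flows in 2D Ideal MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the 2D ideal magnetohydrodynamic equations on \(\T\times\R\), linearized at a shear flow with positive, slowly varying shear rate and a uniform magnetic field parallel to the flow. Z.~Li recently found the sharp time rates for this system and proved scattering and asymptotic completeness. We give a short proof of all three results. A factorization of the Laplacian turns each horizontal mode into two transport equations coupled by an operator of order \(-2\). One weighted energy inequality, applied to the solution and to two commuted derivatives, bounds the profile uniformly in \(H^2\), and the theorems follow from this bound. No pseudodifferential calculus or normal form is needed. The proof also gives the sharp rates for \(H^1\) data and an explicit rate for every remainder in the asymptotics.
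\end{abstract}

\section{Introduction}

An incompressible plasma with negligible viscosity and resistivity is modeled by the ideal magnetohydrodynamic (MHD) system
\[
\begin{dcases}
\partial_t\widetilde v+\widetilde v\cdot\nabla\widetilde v+\nabla\widetilde p=\widetilde b\cdot\nabla\widetilde b,\\
\partial_t\widetilde b+\widetilde v\cdot\nabla\widetilde b=\widetilde b\cdot\nabla\widetilde v,\\
\nabla\cdot\widetilde v=\nabla\cdot\widetilde b=0,
\end{dcases}
\]
for the velocity \(\widetilde v\), the magnetic field \(\widetilde b\), and the total pressure \(\widetilde p\). We work on \(\T_x\times\R_y\), near the steady state with velocity \((U(y),0)\) and constant field \((\beta,0)\). To first order, a perturbation \((v,b,p)\) of this state obeys
\begin{equation}
\label{eq:linear}
\begin{dcases}
\partial_tv+U\partial_xv+U'v_2e_1+\nabla p=\beta\partial_xb,\\
\partial_tb+U\partial_xb-U'b_2e_1=\beta\partial_xv,\\
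\nabla\cdot v=\nabla\cdot b=0,
\end{dcases}
\end{equation}
with \(e_1=(1,0)\).

It has been known since the normal-mode studies of Stern \cite{stern} and Kent \cite{kent} that a parallel field can destabilize a monotone shear in a channel. For the Couette flow \(U(y)=y\), the system \eqref{eq:linear} reduces to ordinary differential equations in Fourier variables. In that case Liang--Wu--Zhai \cite{liang} obtained damping of the vertical components and linear growth of the vorticity and current when \(|\beta|>1/2\), and Knobel \cite{knobel} controlled the nonlinear problem on a long time interval for all \(\beta\ne0\). Phase mixing and magnetic islands in sheared magnetic fields were analyzed by Ren--Zhao \cite{renzhao}, Zhai--Zhang--Zhao \cite{zhai}, and Ren--Wei--Zhang \cite{renwei}.

Li \cite{li} recently treated \eqref{eq:linear} for every \(\beta\neq0\) and for shear rates that vary slowly but may stay far from all constants. His proof adapts the pseudodifferential energy method of Li--Zhang--Zhao \cite{lzz}. It uses three weighted energies, two of which depend on a terminal time, and estimates their remainders by oscillatory integrals and the Calder\'on--Vaillancourt theorem. Scattering is then obtained through a normal form. Our purpose is to give a simpler proof of the three theorems of \cite{li}.

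We assume throughout that \(\beta\neq0\) and
\begin{equation}
\label{eq:hyp}
0<U'_{\inf}\le U'(y)\le U'_{\sup}<\infty,\qquad \|U''\|_{W^{2,\infty}}\le\epsilon\le1.
\end{equation}
In \cite{li} the smallness is imposed in \(W^{n,\infty}\) for a large \(n\), which implies \eqref{eq:hyp}. Let \(\omega=\partial_xv_2-\partial_yv_1\) be the vorticity and \(j=\partial_xb_2-\partial_yb_1\) the current density. Let \(L^2_{\neq}\) consist of the functions in \(L^2(\T\times\R)\) with zero mean in \(x\), and put
\[\mathcal H=\{(v,b)\in(L^2_{\neq})^4:\ \nabla\cdot v=\nabla\cdot b=0\}.\]

\begin{theorem}[Stability and inviscid damping]
\label{thm:stability}
There is \(\epsilon=\epsilon(U'_{\inf},U'_{\sup},\beta)>0\) such that the following holds for every \(U\) satisfying \eqref{eq:hyp}. If \((v_\ini,b_\ini)\in\mathcal H\cap H^1(\T\times\R)\) is nonzero, then the corresponding solution of \eqref{eq:linear} obeys, for \(t\ge0\),
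\[
\begin{alignedat}{2}
c_\ini&\le\|(v_1,b_1)(t)\|_{L^2_{x,y}}&&\le C_\ini,\\
c_\ini\langle t\rangle^{-1}&\le\|(v_2,b_2)(t)\|_{L^2_{x,y}}&&\le C_\ini\langle t\rangle^{-1},\\
c_\ini\langle t\rangle&\le\|(\omega,j)(t)\|_{L^2_{x,y}}&&\le C_\ini\langle t\rangle.
\end{alignedat}
\]
The positive constants \(c_\ini,C_\ini\) depend on the parameters and on the data, but not on \(t\).
\end{theorem}

A subscript \(k\) denotes the \(k\)-th Fourier coefficient in \(x\). Following \cite{li}, we define the amplitudes of the two Alfv\'en waves by
\[F_{\pm,k}(t,y)=e^{ik(U(y)\mp\beta)t}(k^2-\partial_y^2)^{-1/2}(\omega\pm j)_k(t,y),\qquad k\neq0.\]
Since \(v\pm b\) is divergence free, \(\|F_{\pm,k}\|_{L^2_y}=\|(v\pm b)_k\|_{L^2_y}\).

\begin{theorem}[Scattering and leading asymptotics]
\label{thm:scattering}
Let \(U\) and \(\beta\) be as in Theorem \ref{thm:stability}, and let \((v_\ini,b_\ini)\in\mathcal H\cap H^2(\T\times\R)\). There are unique \(F_{\pm,\infty}\in L^2_{\neq}\) with
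\[\|F_\pm(t)-F_{\pm,\infty}\|_{L^2_{x,y}}\le C\langle t\rangle^{-1}\|(v_\ini,b_\ini)\|_{H^2_{x,y}},\qquad t\ge0.\]
For \(k\neq0\) and \(t\ge1\), with \(C_k=\|(v_\ini,b_\ini)_k\|_{H^2_y}\), we have
\begin{align*}
(v_1\pm b_1)_k&=-i\sgn(k)\,e^{-ik(U\mp\beta)t}F_{\pm,\infty,k}+O_{L^2_y}(C_kt^{-1}),\\
(v_2\pm b_2)_k&=-\frac{i\sgn(k)}{U't}\,e^{-ik(U\mp\beta)t}F_{\pm,\infty,k}+O_{L^2_y}(C_kt^{-2}),\\
(\omega\pm j)_k&=|k|U't\,e^{-ik(U\mp\beta)t}F_{\pm,\infty,k}+O_{L^2_y}(|k|C_k).
\end{align*}
The constant \(C\) and the implied constants depend only on \(U'_{\inf},U'_{\sup},\beta\).
\end{theorem}

\begin{theorem}[Asymptotic completeness]
\label{thm:completeness}
Let \(U\) and \(\beta\) be as in Theorem \ref{thm:stability}. For all data in \(\mathcal H\), the amplitudes \(F_\pm(t)\) converge in \(L^2_{\neq}\) to limits \(F_{\pm,\infty}\) as \(t\to\infty\). The map
\[\mathcal S:(v_\ini,b_\ini)\longmapsto(F_{+,\infty},F_{-,\infty})\]
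is a linear isomorphism of \(\mathcal H\) onto \(L^2_{\neq}\times L^2_{\neq}\). The norms of \(\mathcal S\) and \(\mathcal S^{-1}\) are bounded in terms of \(U'_{\inf},U'_{\sup},\beta\) alone.
\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{li}. There the first theorem assumes \(H^2\) data, and the last two remainders in the second are \(o(t^{-1})\) and \(o(t)\).

The proof rests on a choice of unknowns. We rescale to \(k=1\), straighten the shear by \(z=U(y)\), and use the factorization \(1-\partial_y^2=(1-\partial_y)(1+\partial_y)\). This converts \eqref{eq:linear} into a system without constraints,
\[\partial_tu_\pm+i(z\mp\beta)u_\pm=(Ku)_\pm,\]
in which \(K\) is independent of time and maps \(H^{-1}\) to \(H^1\). The operator \(K\) need not be small, but its commutator with \(\partial_z\) is. This commutator has two uses. It bounds the commutator of \(K\) with the energy weight, which gives the \(L^2\) estimate. It is also the only error produced by commuting the equation with \(\partial_z+it\), so the same estimate controls the derivatives of the profile. The coupling then decays like \(t^{-2}\), and scattering follows by integration in time.

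Several ingredients are borrowed. The correction of the velocity by the magnetic potential comes from \cite{knobel,li}. The weight \(\exp(\gamma\arctan)\) is a ghost weight in the sense of Alinhac \cite{alinhac}. It appears in \cite{li}, and Zillinger \cite{zillinger,zillinger2} used such weights for the Euler equations, where he deduced damping and scattering from Sobolev bounds on the profile. Combining a space-time estimate with the vector field \(\partial_z+it\) is the method of Wei--Zhang--Zhu \cite{wzz}. Our deduction of the lower bounds in Theorem \ref{thm:stability} from the energy bounds follows \cite{li}. Three classical operator-theoretic devices are credited where they occur. What we add is the reduction to the system above and the observation that \([\partial_z,K]\) controls the whole argument. As explained in \cite[Remark 1.3]{lzz}, straightening the shear is ill suited to the compressible energy method, because it leaves variable coefficients in the wave part. Here the wave part is just the constant \(\mp i\beta\).

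We write \(\langle\xi\rangle=(1+\xi^2)^{1/2}\). The symbols \(\lesssim\), \(\approx\), and \(O(\cdot)\) hide constants that depend only on \(U'_{\inf}\), \(U'_{\sup}\), and an upper bound for \(1/|\beta|\). Unless another variable is indicated, norms and inner products refer to \(z\), with
\[\|\phi\|=\|\phi\|_{L^2},\qquad\|\phi\|_{H^s}=\|\langle D\rangle^s\phi\|,\qquad D=-i\partial_z.\]
The norm of an operator from \(H^{-1}\) to \(H^1\) is denoted by \(\|\cdot\|_*\). Functions may be complex valued. The evolution and the map \(\mathcal S\) commute with complex conjugation, so the theorems also hold for real-valued functions.

Section \ref{sec2} contains the reduction and the energy inequality. Theorems \ref{thm:stability}, \ref{thm:scattering}, and \ref{thm:completeness} are proved in Sections \ref{sec3}, \ref{sec4}, and \ref{sec5}, respectively.

\section{The transformed system and the basic energy estimate}
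\label{sec2}

\subsection{Normalization and straightened coordinates}
\label{sec:scaling}

The horizontal modes of \eqref{eq:linear} decouple. For \(k\ge1\), the functions \((v_k,b_k,kp_k)(t,y/k)\) solve the equations of the mode \(1\), with \(U\) and \(\beta\) replaced by \(kU(y/k)\) and \(k\beta\). This replacement preserves \eqref{eq:hyp} and does not increase \(1/|\beta|\). The rescaled solution has amplitudes \(F_{\pm,k}(t,y/k)\), and its vorticity and current are \(k^{-1}(\omega_k,j_k)(t,y/k)\). Complex conjugation exchanges the modes \(k\) and \(-k\).

It therefore suffices to study \(k=1\), and we drop the index. When the scaling is undone, the Jacobian cancels from both sides of each estimate, the vorticity and current gain a factor \(|k|\), and the \(H^m\) norm of the data becomes equivalent to
\begin{equation}
\label{eq:scaled-norm}
\sum_{l\le m}|k|^{-l}\|\partial_y^l(v_\ini,b_\ini)_k\|_{L^2_y}.
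\end{equation}

For \(k=1\), introduce the potentials \(\psi,\varphi\) by
\[v=(-\partial_y\psi,i\psi),\qquad b=(-\partial_y\varphi,i\varphi),\]
so that \((\omega,j)=(\partial_y^2-1)(\psi,\varphi)\). With \(T=\partial_t+iU\), the equations are
\begin{equation}
\label{eq:mode}
Tv+U'v_2e_1+(i,\partial_y)p=i\beta b,\qquad Tb-U'b_2e_1=i\beta v.
\end{equation}
The divergence of the first one determines the pressure:
\begin{equation}
\label{eq:pressure}
(1-\partial_y^2)p=2iU'v_2=-2U'\psi.
\end{equation}
With this pressure, \eqref{eq:mode} is a bounded perturbation of the unitary flow \(e^{-iUt}\) on \(L^2\). It preserves the constraints, since the divergences \(d_v,d_b\) satisfy \(Td_v=i\beta d_b\) and \(Td_b=i\beta d_v\). Hence all \(L^2\) data give a unique global solution, continuous in time.

Now let \(z=U(y)\), and regard \(q=1/U'\) as a function of \(z\). Then \(\partial_z=q\partial_y\). Writing \(q'=\partial_zq\), we obtain from \eqref{eq:hyp} that
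\[q\approx1,\qquad\|q'\|_{W^{2,\infty}}\lesssim\epsilon.\]
In particular, for \(m\in\{0,1,2\}\), the \(H^m\) norms in \(y\) and in \(z\) are equivalent, and multiplication by \(q^{\pm1}\) is bounded on \(H^m\). Define
\[L=q+\partial_z=q(1+\partial_y),\qquad L^*=q-\partial_z=q(1-\partial_y).\]
Because \(1\pm\partial_y\) has symbol \(1\pm i\eta\), the inverses of \(L\) and \(L^*\) are bounded on these spaces \(H^m\) and map \(L^2\) to \(H^1\). By duality they also map \(H^{-1}\) to \(L^2\). Thus
\begin{equation}
\label{eq:elliptic}
\|L^{-1}\|_{H^{s-1}\to H^s}+\|(L^*)^{-1}\|_{H^{s-1}\to H^s}\lesssim1,\qquad s\in\{0,1\}.
\end{equation}

\subsection{Corrected unknowns}

Set
\[f=L\psi=-q(v_1+iv_2),\qquad g=L\varphi=-q(b_1+ib_2).\]
In each equation of \eqref{eq:mode}, add \(i\) times the second component to the first, and multiply by \(-q\). This gives the first two of the identities
\[Tf=i\beta g+i\psi+iLp,\qquad Tg=i\beta f-i\varphi,\qquad T\varphi=i\beta\psi,\]
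and the third is the equation for \(b_2\). The corrected unknown \(h=f-\varphi/\beta\) therefore satisfies
\[Th=i\beta g+iLp,\qquad Tg=i\beta h.\]
Since \(1-\partial_y^2=U'L^*U'L\), equation \eqref{eq:pressure} says that \(Lp=-2q(L^*)^{-1}\psi\).

Let \(u=(u_+,u_-)\), where \(u_\pm=h\pm g\). The potentials are recovered from
\begin{equation}
\label{eq:potentials}
\varphi=\tfrac12L^{-1}(u_+-u_-),\qquad\psi=\tfrac12L^{-1}(u_++u_-)+\beta^{-1}L^{-1}\varphi.
\end{equation}
We arrive at
\begin{equation}
\label{eq:system}
\partial_tu+iAu=Ku,\qquad A=\operatorname{diag}(z-\beta,z+\beta),
\end{equation}
where both components of \(Ku\) equal \(-2iq(L^*)^{-1}\psi\), that is,
\begin{equation}
\label{eq:K}
(Ku)_\pm=-iq(L^*)^{-1}\left[L^{-1}(u_++u_-)+\beta^{-1}L^{-2}(u_+-u_-)\right].
\end{equation}

For \(m\in\{0,1,2\}\), the map \((v,b)\mapsto(f,g)\) is an isomorphism from the divergence-free pairs in \(H^m\) onto \(H^m(\R;\mathbb C^2)\), because \(\|v\|_{H^m_y}\approx\|(1+\partial_y)\psi\|_{H^m_y}\). The map \((f,g)\mapsto(h,g)=(f-\beta^{-1}L^{-1}g,g)\) is triangular. Hence \((v,b)\mapsto u\) is also an isomorphism, and
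\begin{equation}
\label{eq:equivalence}
\|u\|_{H^m}\approx\|(v,b)\|_{H^m_y},\qquad m\in\{0,1,2\}.
\end{equation}

As \(K\) is bounded on \(L^2\), equation \eqref{eq:system} generates a group \(E(t)\). We call
\[w(t)=e^{itA}u(t)\]
the profile of \(u\). It belongs to \(C^1(\R;L^2)\) and solves \(\partial_tw=e^{itA}Ke^{-itA}w\).

\subsection{The basic energy}

We allow a source term, so that the estimate can later be applied to derivatives of \(u\).

\begin{proposition}[Basic energy estimate]
\label{prop:basic}
Assume \eqref{eq:hyp} with \(\epsilon\) sufficiently small. Let \(u(0)\in L^2\) and \(G\in C(\R;H^1)\), and let \(u\) solve \(\partial_tu+iAu=Ku+G\). Then, for \(t\ge0\),
\begin{equation}
\label{eq:basic}
\|u(t)\|^2+\int_0^t\|u(s)\|_{H^{-1}}^2\,ds\lesssim\|u(0)\|^2+\int_0^t\|G(s)\|_{H^1}^2\,ds.
\end{equation}
Furthermore,
\begin{equation}
\label{eq:two-sided}
\|E(t)\phi\|\approx\|\phi\|,\qquad t\in\R,\quad\phi\in L^2.
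\end{equation}
\end{proposition}

The energy is \(\|S_\gamma u\|^2\), where
\[S_\gamma=\exp(\gamma\arctan D),\qquad\gamma\in\R.\]
The flow \(e^{-itA}\) translates frequencies at unit speed, and under it this energy dissipates exactly \(2\gamma\|S_\gamma u\|_{H^{-1}}^2\). This absorbs \(K\) for large \(\gamma\), provided that conjugation by \(S_\gamma\) changes \(K\) only slightly.

\subsection{Technical lemmas}

Write \(K_1=[\partial_z,K]\) and \(K_2=[\partial_z,K_1]\).

\begin{lemma}[Bounds for the coupling]
\label{lem:K}
Under \eqref{eq:hyp},
\[\|K\|_*\lesssim1,\qquad\|K_1\|_*+\|K_2\|_*\lesssim\epsilon,\qquad\|K\phi\|\lesssim\|\phi\|_{H^{-2}}\quad(\phi\in L^2).\]
\end{lemma}

\begin{proof}
By \eqref{eq:K}, each entry of \(K\) is a linear combination, with coefficients of size \(O(1)\), of the two compositions
\[H^{-1}\xrightarrow{\ L^{-1}\ }L^2\xrightarrow{\ I\text{ or }L^{-1}\ }L^2\xrightarrow{\ (L^*)^{-1}\ }H^1\xrightarrow{\ q\ }H^1.\]
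The first bound thus follows from \eqref{eq:elliptic}. Next,
\begin{equation}
\label{eq:inverse-commutator}
[\partial_z,q]=q',\qquad[\partial_z,L^{-1}]=-L^{-1}q'L^{-1},\qquad[\partial_z,(L^*)^{-1}]=-(L^*)^{-1}q'(L^*)^{-1}.
\end{equation}
By the Leibniz rule, every term of \(K_1\) or \(K_2\) is again a composition of bounded maps leading from \(H^{-1}\) through \(L^2\) to \(H^1\). At least one of its factors is multiplication by \(q'\) or \(q''\) on \(L^2\) or \(H^1\), and such a factor has norm \(O(\epsilon)\). This proves the second bound.

Finally, write \(\phi=(1+\partial_z)\phi_1\), so that \(\|\phi_1\|_{H^{-1}}=\|\phi\|_{H^{-2}}\). The identity \(K\phi=(1+\partial_z)K\phi_1-K_1\phi_1\) gives the last bound.
\end{proof}

The next proof uses the classical device of writing a function of \(D\) as a superposition of translations; compare \cite[Section 3.2]{br}.

\begin{lemma}[Conjugation by the weight]
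\label{lem:conjugation}
For all \(\gamma\in\R\),
\[\|S_\gamma KS_\gamma^{-1}-K\|_*\le|\gamma|e^{\pi|\gamma|}\|K_1\|_*.\]
\end{lemma}

\begin{proof}
The translations \(e^{isD}\) are isometries of \(H^{\pm1}\), and on \(H^1\) we have
\[\frac{d}{ds}\,e^{isD}Ke^{-isD}=e^{isD}K_1e^{-isD}.\]
Hence \(\|[e^{isD},K]\|_*\le|s|\|K_1\|_*\), and the same bound holds for \([\sin(sD),K]\). Let \(B=\arctan D\). For \(\phi\in H^1\),
\[B\phi=\int_0^\infty e^{-s}\,\frac{\sin(sD)\phi}{s}\,ds,\]
and the integral converges absolutely in \(L^2\). Applying this to \(\phi\) and \(K\phi\), and using density, we obtain
\[\|[B,K]\|_*\le\int_0^\infty e^{-s}\|K_1\|_*\,ds=\|K_1\|_*.\]
It remains to note that
\[S_\gamma KS_\gamma^{-1}-K=\int_0^\gamma e^{\theta B}[B,K]e^{-\theta B}\,d\theta,\]
and that \(B\) has norm \(\pi/2\) on \(H^{\pm1}\).
\end{proof}

\subsection{Proof of Proposition \ref{prop:basic}}

\begin{proof}
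Lemma \ref{lem:K} gives a bound \(\|K\|_*\le M\), with \(M\) depending only on \(U'_{\inf}\), \(U'_{\sup}\), and the upper bound for \(1/|\beta|\). Fix \(\gamma=M+2\), and then take \(\epsilon\) so small that
\[\gamma e^{\pi\gamma}\|K_1\|_*\le1.\]
This is the only smallness condition in the paper. By Lemma \ref{lem:conjugation},
\begin{equation}
\label{eq:conjugated}
\|S_{\pm\gamma}KS_{\pm\gamma}^{-1}\|_*\le\gamma-1.
\end{equation}

Let \(w=e^{itA}u\). Since \(\widehat u_\pm(t,\zeta)=e^{\pm i\beta t}\widehat w_\pm(t,\zeta+t)\), Plancherel's theorem gives
\[\|S_\gamma u\|^2=\int_\R e^{2\gamma\arctan(\zeta-t)}|\widehat w(t,\zeta)|^2\,d\zeta.\]
We have \(w\in C^1(\R;L^2)\) and \(\partial_tw=e^{itA}(Ku+G)\), so
\begin{equation}
\label{eq:identity}
\frac12\frac{d}{dt}\|S_\gamma u\|^2=-\gamma\|S_\gamma u\|_{H^{-1}}^2+\re\langle S_\gamma Ku+S_\gamma G,S_\gamma u\rangle.
\end{equation}
By \eqref{eq:conjugated}, the right side is at most
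\[-\|S_\gamma u\|_{H^{-1}}^2+\|S_\gamma G\|_{H^1}\|S_\gamma u\|_{H^{-1}}\le-\frac12\|S_\gamma u\|_{H^{-1}}^2+\frac12\|S_\gamma G\|_{H^1}^2.\]
The symbol of \(S_\gamma\) lies between \(e^{-\pi\gamma/2}\) and \(e^{\pi\gamma/2}\). Integrating in time therefore yields \eqref{eq:basic}.

If \(G=0\), then \eqref{eq:identity} with \(-\gamma\) in place of \(\gamma\), together with \eqref{eq:conjugated}, shows that \(\|S_{-\gamma}u\|\) is nondecreasing. This proves \eqref{eq:two-sided} for \(t\ge0\). Negative times follow from \(E(-t)=E(t)^{-1}\).
\end{proof}

\section{Stability and inviscid damping}
\label{sec3}

From now on \(\epsilon\) is as in Proposition \ref{prop:basic}, \(u\) solves \eqref{eq:system}, and \(t\ge0\). We set
\[N_m=\|u(0)\|_{H^m},\qquad\Gamma=\partial_z+it=e^{-itA}\partial_ze^{itA}.\]

\subsection{The higher-order estimate}

\begin{proposition}[Regularity of the profile]
\label{prop:profile}
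If \(m\in\{0,1,2\}\) and \(u(0)\in H^m\), then
\[\|w(t)\|_{H^m}\approx\sum_{l\le m}\|\Gamma^lu(t)\|\lesssim N_m.\]
\end{proposition}

\begin{proof}
The operator \(K\) is bounded on \(H^m\), and \(e^{itA}\) is a strongly continuous group there. Hence \(w\in C^1(\R;H^m)\), and its equation may be differentiated \(m\) times in \(z\). Since \(\Gamma\) commutes with \(\partial_t+iA\) and \([\Gamma,K]=K_1\), the resulting equations are
\[(\partial_t+iA-K)\Gamma u=K_1u,\qquad(\partial_t+iA-K)\Gamma^2u=2K_1\Gamma u+K_2u.\]
By Lemma \ref{lem:K}, the source in the equation for \(\Gamma^lu\) is bounded in \(H^1\) by a constant times \(\sum_{r<l}\|\Gamma^ru\|_{H^{-1}}\). Applying \eqref{eq:basic} successively for \(l=0,\dots,m\), we find
\[\|\Gamma^lu(t)\|^2+\int_0^t\|\Gamma^lu(s)\|_{H^{-1}}^2\,ds\lesssim N_l^2.\qedhere\]
\end{proof}

\subsection{The lower-order estimates}

Regularity of the profile gives decay. Indeed, the inequality \(\langle t\rangle\lesssim\langle\zeta\rangle\langle\zeta-t\rangle\) and Plancherel's theorem show that
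\begin{equation}
\label{eq:mixing}
\|e^{-itA}\phi\|_{H^{-m}}\lesssim\langle t\rangle^{-m}\|\phi\|_{H^m},\qquad m\in\{1,2\}.
\end{equation}

\begin{proposition}[Decay]
\label{prop:decay}
Whenever the right sides are finite,
\[\|(\psi,\varphi)\|\lesssim\langle t\rangle^{-1}N_1,\qquad\|\Gamma(\psi,\varphi)\|\lesssim\langle t\rangle^{-1}N_2,\qquad\|Ku\|\lesssim\langle t\rangle^{-2}N_2.\]
\end{proposition}

\begin{proof}
We have \(u=e^{-itA}w\) and \(\Gamma u=e^{-itA}\partial_zw\). Thus \eqref{eq:mixing} and Proposition \ref{prop:profile} give
\[\|u\|_{H^{-1}}\lesssim\langle t\rangle^{-1}N_1,\qquad\|\Gamma u\|_{H^{-1}}\lesssim\langle t\rangle^{-1}N_2,\qquad\|u\|_{H^{-2}}\lesssim\langle t\rangle^{-2}N_2.\]
The bound for \(Ku\) now follows from Lemma \ref{lem:K}. By \eqref{eq:elliptic} and \eqref{eq:inverse-commutator},
\[\|L^{-1}\phi\|\lesssim\|\phi\|_{H^{-1}},\qquad\|\Gamma L^{-1}\phi\|\lesssim\|\Gamma\phi\|_{H^{-1}}+\|\phi\|_{H^{-1}}.\]
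Using these inequalities in \eqref{eq:potentials}, first for \(\varphi\) and then for \(\psi\), proves the other two bounds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stability}}

\begin{proof}
\noindent\textbf{Step 1. Upper bounds.} In the normalized problem, \eqref{eq:equivalence} and \eqref{eq:two-sided} give \(\|(v,b)(t)\|\approx N_0\). Since \((v_2,b_2)=i(\psi,\varphi)\), Proposition \ref{prop:decay} gives \(\|(v_2,b_2)\|\lesssim\langle t\rangle^{-1}N_1\). By \eqref{eq:equivalence} and Proposition \ref{prop:profile},
\[\|(\omega,j)\|\lesssim\|u\|_{H^1}\lesssim\|\Gamma u\|+\langle t\rangle\|u\|\lesssim\langle t\rangle N_1.\]
Undoing the scaling as in \eqref{eq:scaled-norm} and summing the squares over \(k\neq0\), we obtain
\begin{gather}
\|(v,b)(t)\|_{L^2_{x,y}}\approx\|(v_\ini,b_\ini)\|_{L^2_{x,y}},\label{eq:total}\\
\langle t\rangle\|(v_2,b_2)(t)\|_{L^2_{x,y}}+\langle t\rangle^{-1}\|(\omega,j)(t)\|_{L^2_{x,y}}\lesssim\|(v_\ini,b_\ini)\|_{H^1_{x,y}}.\label{eq:upper}
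\end{gather}
These include the three upper bounds.

\medskip
\noindent\textbf{Step 2. Lower bounds.} We argue as in \cite{li}. On the mode \(k\), integration by parts gives
\[\|v_k\|_{L^2_y}^2=-\left\langle\frac{v_{2,k}}{ik},\omega_k\right\rangle_{L^2_y},\]
and likewise for \(b_k\). Hence
\[\|(v,b)\|_{L^2_{x,y}}^2\le\|(v_2,b_2)\|_{L^2_{x,y}}\|(\omega,j)\|_{L^2_{x,y}}.\]
The left side is bounded below by \eqref{eq:total}. The upper bound \eqref{eq:upper} for either factor on the right then gives the required lower bound for the other.

By \eqref{eq:total} and \eqref{eq:upper}, the continuous function \(t\mapsto\|(v_1,b_1)(t)\|_{L^2_{x,y}}\) is bounded away from zero for large \(t\). It also has no zeros. At a zero, incompressibility would make \((v_2,b_2)\) independent of \(y\), hence zero as an \(L^2\) function, contrary to \eqref{eq:total}. Its infimum over \(t\ge0\) is therefore positive.
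\end{proof}

\section{Scattering and leading asymptotics}
\label{sec4}

\subsection{A preparatory estimate}

The amplitudes \(F_\pm\) are defined through a Fourier multiplier in \(y\). To relate them to \(w\), we need to know that the solution moves to negative \(y\)-frequencies. Let \(D_y=-i\partial_y\), and let \(\Pi\) be the projection onto the frequencies \(\eta>0\). The following proof is modeled on Heinz's integral formula for operators with separated spectra; see \cite{bhatia}.

\begin{lemma}[Positive frequencies]
\label{lem:positive}
For \(\phi\in H^1_y\) and \(t\ge0\),
\[\|\Pi(e^{-iUt}\phi)\|_{L^2_y}\lesssim\langle t\rangle^{-1}\|\phi\|_{H^1_y}.\]
\end{lemma}

\begin{proof}
We may assume \(t\ge1\). For \(s\ge0\), the operator \(e^{-sD_y}\Pi\) is a contraction on \(L^2_y\). The function
\[X(s)=e^{-sD_y}\Pi\left(e^{-iUt}e^{-stU'}\phi\right)\]
equals \(\Pi(e^{-iUt}\phi)\) at \(s=0\) and tends to zero as \(s\to\infty\). Since \((D_y+tU')e^{-iUt}=e^{-iUt}D_y\), we have
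\[X'(s)=-e^{-sD_y}\Pi\left(e^{-iUt}D_y(e^{-stU'}\phi)\right).\]
Consequently,
\[\|X(0)\|_{L^2_y}\le\int_0^\infty e^{-stU'_{\inf}}\left(\|\partial_y\phi\|_{L^2_y}+st\epsilon\|\phi\|_{L^2_y}\right)ds\lesssim t^{-1}\|\phi\|_{H^1_y}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:scattering}}

\begin{proof}
We work in the normalized problem and assume \(N_2=1\), by linearity. All error terms are measured in \(L^2\). Put
\[\theta_\pm=(U\mp\beta)t,\qquad\chi_\pm=\psi\pm\varphi,\qquad\rho_\pm=(1+\partial_y)\chi_\pm=U'(u_\pm+\varphi/\beta).\]
Propositions \ref{prop:profile} and \ref{prop:decay} give
\begin{equation}
\label{eq:inputs}
\|\chi_\pm\|+\|\Gamma\chi_\pm\|\lesssim\langle t\rangle^{-1},\qquad\|\rho_\pm\|+\|\Gamma\rho_\pm\|\lesssim1.
\end{equation}

\noindent\textbf{Step 1. Strong scattering.} By Proposition \ref{prop:decay}, \(\|\partial_tw\|=\|Ku\|\lesssim\langle t\rangle^{-2}\). Hence \(w(t)=w_\infty+O(\langle t\rangle^{-1})\) for some \(w_\infty\in L^2\). Define
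\begin{equation}
\label{eq:limit}
F_{\pm,\infty}=-iU'w_{\pm,\infty}.
\end{equation}
As \(u_\pm=e^{-i\theta_\pm}w_\pm\) and \(\varphi=O(\langle t\rangle^{-1})\), it follows that
\begin{equation}
\label{eq:rho}
\rho_\pm=ie^{-i\theta_\pm}F_{\pm,\infty}+O(\langle t\rangle^{-1}).
\end{equation}

Since \(\omega\pm j=(\partial_y-1)\rho_\pm\), we have
\[F_\pm=e^{i\theta_\pm}\mu(D_y)\rho_\pm,\qquad\mu(\eta)=\frac{i\eta-1}{\langle\eta\rangle}.\]
Here \(|\mu+i|\le2\) for \(\eta>0\). For \(\eta\le0\) we have \(0<\eta+\langle\eta\rangle\le1\), and so \(|\mu+i|\le2\langle\eta\rangle^{-1}\). Because \(\|\langle D_y\rangle^{-1}\rho_\pm\|_{L^2_y}=\|\chi_\pm\|_{L^2_y}\), we conclude that
\[\|F_\pm+ie^{i\theta_\pm}\rho_\pm\|_{L^2_y}\le2\|\chi_\pm\|_{L^2_y}+2\|\Pi\rho_\pm\|_{L^2_y}\lesssim\langle t\rangle^{-1}.\]
The last step uses \eqref{eq:inputs} and Lemma \ref{lem:positive} with \(\phi=e^{iUt}\rho_\pm\), which is bounded in \(H^1_y\) by \eqref{eq:inputs}. Together with \eqref{eq:rho}, this gives
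\[F_\pm(t)=F_{\pm,\infty}+O(\langle t\rangle^{-1}).\]

\medskip
\noindent\textbf{Step 2. Asymptotics of the physical variables.} Using \(\partial_y=U'\Gamma-itU'\), we obtain the exact identities
\begin{align*}
v_1\pm b_1&=-\rho_\pm+\chi_\pm,\\
tU'(v_2\pm b_2)&=(v_1\pm b_1)+U'\Gamma\chi_\pm,\\
\omega\pm j&=-itU'\rho_\pm+U'\Gamma\rho_\pm-\rho_\pm.
\end{align*}
Inserting \eqref{eq:inputs} and \eqref{eq:rho}, we find, for \(t\ge1\),
\begin{align*}
v_1\pm b_1&=-ie^{-i\theta_\pm}F_{\pm,\infty}+O(t^{-1}),\\
v_2\pm b_2&=-\frac{i}{U't}\,e^{-i\theta_\pm}F_{\pm,\infty}+O(t^{-2}),\\
\omega\pm j&=U't\,e^{-i\theta_\pm}F_{\pm,\infty}+O(1).
\end{align*}

\medskip
\noindent\textbf{Step 3. Return to all modes.} Undo the normalization of Section \ref{sec:scaling}. The scaling multiplies the last formula by \(|k|\), and conjugation produces the factors \(\sgn(k)\) in the first two. This yields the stated expansions. Step 1 becomes
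\[\|F_{\pm,k}(t)-F_{\pm,\infty,k}\|_{L^2_y}\lesssim C_k\langle t\rangle^{-1}.\]
Summing the squares over \(k\neq0\) shows that \(F_{\pm,\infty}\in L^2_{\neq}\) and proves the convergence rate. The profiles are unique because they are limits.
\end{proof}

\section{Asymptotic completeness}
\label{sec5}

We apply Cook's method \cite[Section XI.3]{rs} to the inverse of the evolution of the profile.

\begin{proof}[Proof of Theorem \ref{thm:completeness}]
\noindent\textbf{Step 1. A single mode.} In the normalized problem, let \(W(t)=e^{itA}E(t)\), so that \(w(t)=W(t)u(0)\). By \eqref{eq:two-sided}, both \(W(t)\) and \(W(t)^{-1}=E(-t)e^{-itA}\) have norm \(O(1)\) on \(L^2\).

For \(\phi\in H^2\), the limit of \(W(t)\phi\) exists by Step 1 of the preceding proof. Moreover, \eqref{eq:two-sided}, Lemma \ref{lem:K}, and \eqref{eq:mixing} give
\[\left\|\frac{d}{dt}W(t)^{-1}\phi\right\|=\|E(-t)Ke^{-itA}\phi\|\lesssim\langle t\rangle^{-2}\|\phi\|_{H^2},\]
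so \(W(t)^{-1}\phi\) converges as well. By density, both families converge strongly on \(L^2\). Since they are uniformly bounded, their limits are inverse to each other. Thus the strong limit \(W_\infty\) of \(W(t)\) is an isomorphism, and \(\|W_\infty^{\pm1}\|\lesssim1\).

The maps \(u(0)\mapsto(F_+,F_-)(t)\) are uniformly bounded on \(L^2\), because \(\|F_\pm\|_{L^2_y}=\|v\pm b\|_{L^2_y}\lesssim N_0\). For \(u(0)\in H^2\) they converge to \(-iU'W_\infty u(0)\), by \eqref{eq:limit}. By density the same is true for every \(u(0)\in L^2\). In view of \eqref{eq:equivalence}, the scattering map \(\mathcal S_k\) of each mode is therefore an isomorphism, with \(\|\mathcal S_k^{\pm1}\|\lesssim1\) uniformly in \(k\).

\medskip
\noindent\textbf{Step 2. Summation.} For data in \(\mathcal H\), we have
\[\sup_{t\ge0}\|F_{\pm,k}(t)\|_{L^2_y}\lesssim\|(v_\ini,b_\ini)_k\|_{L^2_y},\]
and the right side is square summable in \(k\). By dominated convergence, \(F_\pm(t)\) converges in \(L^2_{\neq}\). The map \(\mathcal S\) is the orthogonal direct sum of the maps \(\mathcal S_k\), so it is an isomorphism with the same bounds.
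\end{proof}

\end{document}
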